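\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\m}[2]{\mbox{$#1{:}\,#2$;}\ }

\title[A closed formula for the homology of $\Delta_{2,n}$]{Invariant forms on a free Lie algebra applied to the homology of $\Delta_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby, Chan, Gadish and Yun determined the rational homology of the tropical moduli space $\Delta_{2,n}$ as a representation of $S_n$ for $n\le 11$, and in part for $n\le17$, by computing ranks of large matrices. We prove their theorem without a computer. We obtain a closed formula for the character, whose expansion in Schur functions gives their tables. The formula also settles the case $n=12$.
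\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Delta_{g,n}$ be the moduli space of stable $n$-marked tropical curves of genus $g$ and volume one. Its reduced rational homology is the top weight cohomology of $\mathcal M_{g,n}$ \cite{CGP}. The main theorem of \cite{BCGY} describes it in genus two.

\begin{thm}\label{main}
The group $\widetilde H_i(\Delta_{2,n};\Q)$ vanishes unless $i=n+1$ or $n+2$. The $S_n$-representation $\widetilde H_{n+1}(\Delta_{2,n};\Q)$ is given by Table~\ref{t1} for $n\le11$, and has the multiplicities in Table~\ref{t2} for $12\le n\le17$.
\end{thm}

\begin{table}[ht]\small
\begin{tabular}{|r|p{.88\textwidth}|}\hline
$\le3$&$0$\\\hline
4&\m{4}{1|0}\\\hline
5&\m{32}{1|0}\\\hline
6&\m{41^2}{1|0}\m{321}{1}\\\hline
7&\m{7}{0|1}\m{51^2}{1|0}\m{43}{1|1}\m{421}{1|1}\m{41^3}{1}\m{3^21}{1|0}\\\hline
8&\m{8}{1|0}\m{62}{1|0}\m{61^2}{0|1}\m{53}{1|0}\m{521}{2|2}\m{51^3}{1|1}\m{431}{2|2}\m{42^2}{2|1}\m{421^2}{2}\m{3^22}{1}\\\hline
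9&\m{9}{0|1}\m{72}{2|1}\m{63}{1|1}\m{621}{3|3}\m{61^3}{1|1}\m{54}{2|1}\m{531}{3|2}\m{52^2}{5|4}\m{521^2}{4|4}\m{51^4}{3}\m{4^21}{3|3}\m{432}{4|4}\m{431^2}{5|5}\\\hline
10&\m{81^2}{2|2}\m{73}{2|2}\m{721}{4|3}\m{71^3}{3|3}\m{64}{2|1}\m{631}{9|7}\m{62^2}{4|3}\m{621^2}{8|8}\m{61^4}{2|2}\m{541}{7|6}\m{532}{10|10}\m{531^2}{15|13}\m{52^21}{12|11}\m{521^3}{9}\m{4^22}{6|4}\m{4^21^2}{6|7}\m{43^2}{6|6}\m{4321}{16}\\\hline
11&\m{(11)}{0|1}\m{92}{0|2}\m{91^2}{3|0}\m{83}{3|2}\m{821}{5|6}\m{81^3}{3|2}\m{74}{2|4}\m{731}{16|8}\m{72^2}{5|11}\m{721^2}{16|11}\m{71^4}{2|7}\m{65}{4|3}\m{641}{15|15}\m{632}{23|20}\m{631^2}{28|25}\m{62^21}{24|22}\m{621^3}{21|17}\m{61^5}{5}\m{5^21}{10|4}\m{542}{19|22}\m{541^2}{28|22}\m{53^2}{21|8}\m{5321}{50|48}\m{531^3}{28|38}\m{52^3}{13|20}\m{4^23}{8|13}\m{4^221}{29|28}\m{43^21}{25}\\\hline
\end{tabular}\medskip
\caption{The entry $\lambda{:}\,m|m'$ gives the multiplicities of $\chi_\lambda$ and of its conjugate $\chi_{\lambda'}$. Self-conjugate partitions carry one number. All other multiplicities are zero.}\label{t1}
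\end{table}

\begin{table}[ht]\small
\begin{tabular}{|r|ccccccccc|}\hline
$n\backslash\mu$&$\emptyset$&$1$&$2$&$1^2$&$3$&$21$&$1^3$&$4$&$31$\\\hline
12&$1|0$&$1|0$&$2|0$&$0|3$&$4|3$&$8|7$&$3|4$&$7|3$&$19|19$\\
13&$1|2$&$0|0$&$4|3$&$0|0$&$5|5$&&&&\\
14&$0|0$&$0|0$&$1|0$&$4|5$&$5|5$&&&&\\
15&$0|2$&$0|0$&$0|5$&$6|0$&&&&&\\
16&$2|0$&$1|0$&$4|0$&$1|7$&&&&&\\
17&$1|2$&$0|0$&$8|7$&$0|0$&&&&&\\\hline
\end{tabular}\medskip
\caption{Multiplicities of $\chi_\lambda$ and $\chi_{\lambda'}$ for $\lambda=(n-|\mu|,\mu)$.}\label{t2}
\end{table}

These are the tables of \cite{BCGY} with two corrections. For $n=8$, the term printed there as $\chi_{(3^2,1)}$ is $\chi_{(3^2,2)}$. For $n=12$, the conjugate of $(8,3,1)$ is omitted there, which by the stated convention would mean multiplicity $0$. Its multiplicity is $19$.

The original proof ends with a machine computation of one rank for each irreducible representation. For $n=10$ the matrices already reach size $31488\times7680$. We replace this computation by a formula. Write $p_i,h_i,e_i,s_\lambda$ for the usual symmetric functions, $f[g]$ for plethysm, and $\omega$ for the sign twist. Let $\ell=-\sum_d\frac{\mu(d)}d\log(1-p_d)$ be the character of the free Lie algebra, and put
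\begin{align*}
R_{m+1}&=1-(1-p_1)\textstyle\sum_{j=0}^m h_j[\ell],\\
A&=e_2-(1-p_1)\,e_2[\ell],\\
D&=\text{the part of degree $\ge8$ of }\ e_2[R_2-h_2]+p_1R_3-(1-p_1)\,s_{31}[\ell],\\
\Phi&=A+D+\textstyle\sum_{m\text{ even}}\lfloor m/6\rfloor R_{m+1}.
\end{align*}

\begin{thm}\label{formula}
Let $\mathrm{ch}_n$ be the Frobenius characteristic of $\widetilde H_{n+1}(\Delta_{2,n};\Q)$, and let $\Phi_n$ be the part of $\Phi$ of degree $n$.
\begin{enumerate}
\item $\mathrm{ch}_n=\omega\Phi_n$ for $n\le11$, and $\mathrm{ch}_{12}=\omega\Phi_{12}+h_{12}$.
\item Let $13\le n\le18$ and $\lambda=(n-k,\mu)$ with $|\mu|=k\le3$. Then $\langle\mathrm{ch}_n,s_{\lambda'}\rangle=\langle\Phi,s_\lambda\rangle$ and
\[\langle\mathrm{ch}_n,s_\lambda\rangle=\langle\omega\Phi,s_\lambda\rangle+\langle\omega D,s_{(n-4-k,\mu)}\rangle+2\langle\omega D,s_{(n-8-k,\mu)}\rangle,\]
where a term of degree less than $8$ is zero.
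\end{enumerate}
\end{thm}

The proof has three steps.

\subsubsection{Reduction to a free Lie algebra}
By the Poincar\'e--Birkhoff--Witt theorem (PBW), $\widetilde H_{n+1}(\Delta_{2,n};\Q)$ is a sum of groups $H^1(L;S_{(a,b)}L^*)$, with $L$ a free Lie algebra (Proposition~\ref{reduction}). Those with $b=0$ or $(a,b)=(1,1)$ are easy, and give $R_{a+1}$ and $A$.

\subsubsection{Vanishing}
After restriction to $S_{n-1}$, these groups become a polynomial ring modulo the images of two vector fields (Lemma~\ref{letter}). From this we see that for $n\le11$ only one more group is nonzero, the one with $(a,b)=(3,1)$.

\subsubsection{Invariant one-forms}
An Euler characteristic reduces this last group to $H^0$, a space of invariant one-forms on $L$. We show that they are all of the form $\sum P\,dQ$ with $P,Q$ invariant polynomials. This gives $D$.

\subsection{Related work}

\subsubsection{Earlier calculations}
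Chan \cite{Chan} proved the concentration in two degrees, and Yun \cite{Yun} computed the characters for $n\le8$. The larger calculations in \cite{BCGY} and in Gadish--Hainaut \cite{GH}, where the case $n=11$ is described, are also by machine. The use of the theta graph in Section~\ref{moduli} follows \cite{Chan,BCGY}, and has counterparts for hairy graphs in \cite{CCTW,TW}.

\subsubsection{Free Lie algebras}
The closest work is \cite{GH}. In the language of configuration spaces it contains Corollary~\ref{easy} and Proposition~\ref{reduction}, the latter due to Petersen and Tommasi apart from the values of the coefficients. We include short direct proofs of both. The formulation by Lie algebra homology is Powell's \cite{P1}. He showed that inner derivations act trivially on $H_1$ \cite{P2}, a fact related to Lemma~\ref{letter}, and computed the case $n=a+b+2$ by hand \cite{P3}. Carter and Ward \cite{CW} describe the same groups by a cobar construction. We have not found the results of \S\S\ref{vanishing}--\ref{long}, in the generality needed here, in the literature. For standard facts on free Lie algebras see \cite{Reu}.

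\section{Cohomology of a free Lie algebra}

Let $V$ be a $\Q$-vector space, whose basis vectors we call \emph{letters}. Let $L=\bigoplus L_k$ be the free Lie algebra on $V$, with graded dual $L^*$, commutator ideal $L'$ and enveloping algebra $U=T(V)$. \emph{Degree} always means degree in the letters. Every space below is a polynomial functor in each degree $n$. We identify it with its multilinear part, a representation of $S_n$, and with its Frobenius characteristic.

Let $\cO=S(L^*\oplus L^*)$ be the ring of polynomial functions $F(x,y)$ on $L\times L$. Let $\cO_{a,b}$ be the part of order $a$ in $x$ and $b$ in $y$, and put $\cO_a=\cO_{a,0}$. The group $GL_2$ acts by linear substitutions in $x,y$. For a $GL_2$-module $M$, let $M[a,b]$ be the kernel of $E=x\partial_y$ on $M_{a,b}$. Thus $\cO[a,b]=S_{(a,b)}L^*$ if $a\ge b$, and it is zero otherwise.

The Lie algebra $L$ acts on $\cO$ by simultaneous conjugation. Put $H^i[a,b]=H^i(L;\cO[a,b])$. As $L$ is free, its cohomology with coefficients in $M$ is that of $M\to\Hom(V,M)$. Hence
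\begin{equation}\label{euler}
H^0[a,b]-H^1[a,b]=(1-p_1)\,s_{(a,b)}[\ell].
\end{equation}

\subsection{Removing a letter}
Write $\Res$ for restriction from $S_n$ to $S_{n-1}$. It amounts to adjoining a letter $e$ and taking the part linear in $e$. Put
\[\xi_x=[x,y]\partial_y,\qquad \xi_y=[y,x]\partial_x,\qquad N=\cO/(\xi_x\cO+\xi_y\cO).\]

\begin{lem}\label{letter}
$\Res H^*(L;\cO)$ is, $GL_2$-equivariantly, the cohomology of
\[\cO\oplus\cO\to\cO,\qquad (f,g)\mapsto\xi_xf+\xi_yg.\]
An invariant $F$ corresponds to its derivatives $(f,g)$ in the direction $e$ with respect to $x$ and $y$. In particular $\Res H^1[a,b]\cong N[a,b]$.
\end{lem}

\begin{proof}
The part of the larger Lie algebra that is linear in $e$ is the free module $Ue$. So the functions linear in $e$ form the coinduced $L$-module $M=\Hom(U,\cO\oplus\cO)$. The complex to be computed is $M\to\Hom(V,M)\oplus\cO$, where the last summand records the action of $e$. The first component is onto, and $F\mapsto(f,g)$ identifies its kernel with $\cO\oplus\cO$.

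For $F$ in this kernel and $w\in L$, the $x$-derivative of $F$ in the direction $[e,w]$ equals the derivative of $f$ along $([w,x],[w,y])$. Take $w=x$, and argue likewise for $g$. The derivative of $F$ along $([e,x],[e,y])$ is then $\xi_xf+\xi_yg$.
\end{proof}

Let $R_m=H^0[m,0]$ be the space of invariant polynomials of order $m$; the next corollary justifies the notation. For $b=0$ the differential in the lemma vanishes, so
\begin{equation}\label{sym}
\partial_e\colon\Res R_{m+1}\xrightarrow{\ \sim\ }\cO_m,\qquad \Res H^1[m,0]\cong\cO_m.
\end{equation}
For $b=1$, view $\cO_{a,1}$ as a space of one-forms $\phi(x;y)$, so that $\cO[a,1]\cong\cO_{a,1}/d\cO_{a+1}$. Let
\[Z_a=\{\phi\in\cO_{a,1}:\phi(x;[x,y])=0\}.\]
Since $\xi_yg=-\xi_x\,dg$ for $g\in\cO_a$, the lemma gives
\begin{equation}\label{hook}
N_{a,1}=\cO_{a,1}/\xi_x\cO_{a-1,1},\qquad \Res H^0[a,1]\xrightarrow{\ \sim\ }Z_{a-1},\quad\phi\mapsto\iota_e\,d\phi.
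\end{equation}

\begin{cor}\label{easy}
$H^1[m,0]\cong R_{m+1}$, with the character given in the introduction, and $H^1[1,1]=A$.
\end{cor}

\begin{proof}
Send a cocycle $c\colon L\to\cO_m$ to the polynomial $x\mapsto c(x)(x)$. Because $[x,x]=0$, this polynomial is invariant, and it is zero if $c$ is a coboundary. If $P\in R_{m+1}$ has degree $n$, the cocycle $w\mapsto(\deg w)\,\partial_wP$ is sent to $nP$. So $H^1[m,0]\to R_{m+1}$ is onto, and it is bijective by \eqref{sym}. Now \eqref{euler} computes $R_{m+1}$ recursively from $R_0=1$. Finally $Z_0=V^*$, so $H^0[1,1]=e_2$ by \eqref{hook}.
\end{proof}

\subsection{Vanishing in low degrees}\label{vanishing}
For $f,g\in L^*$ write $f\wedge g=f(x)g(y)-f(y)g(x)$ and $\delta f=f([x,y])$.

\begin{lem}\label{span}
Let $a\ge b\ge1$.
\begin{enumerate}
\item $N[a,b]$ vanishes in each multidegree in which no monomial of $\cO_{a,b}$ has $a$ or more factors from $L'^*$. In particular $H^1[a,b]=0$ in degrees $n\le2a+b$.
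\item In degree $2a+1$, the space $N[a,1]$ is spanned by $S^{a-1}(L_2^*)(x)\cdot(V^*\wedge L_2^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter $\cO_{a,b}$ by the total degree of the $x$-factors. Up to terms of higher filtration, $\xi_x$ equals $\xi'=[x_1,y]\partial_y$, where $x_1$ is the $V$-component of $x$. So $N_{a,b}$ is spanned by products $\Psi(x)g$, where $\Psi\in S^{a-j}L'^*$ and $g$ runs through representatives of the cokernel of
\[\xi'\colon S^{j-1}V^*\otimes S^bL^*\to S^jV^*\otimes S^bL^*.\]
Embed $S^bL$ in $T(V)$ by symmetrization. For $j\ge1$, the dual of this cokernel consists of tensors in $V^{\otimes j}\otimes V^{\otimes k}$ that are symmetric in the first $j$ places and invariant under rotation of the last $k+1$. If $j\ge2$, these symmetries generate $S_{j+k}$, so the tensor is symmetric, which forces $k=b$. If $k=b$, the tensor is symmetric for every $j$.

Hence two kinds of products suffice. In the first kind, $g$ is the polarization of a monomial of $S^{j+b}V^*$. In the second, either $j=0$, or $j=1$; in both cases $g$ has a $y$-factor from $L'^*$. Products of the second kind have at least $a$ factors from $L'^*$. Setting $y=x$ is well defined on $N$, kills $N[a,b]$, and sends the products of the first kind to distinct monomials. This proves (1).

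In case (2), the second kind consists of the $\Psi(x)v(x)\psi(y)$ with $\Psi\in S^{a-1}L_2^*$, $v\in V^*$ and $\psi\in L_2^*$. Up to higher filtration these are the $\Psi(x)(v\wedge\psi)$, which vanish for $y=x$.
\end{proof}

For $(a,b)=(3,3)$ we need two more degrees. Let $\cP_b=\cO[b,b]$. It is spanned by products of $b$ elements $f\wedge g$, and these satisfy the Pl\"ucker relation
\[(f\wedge f')(g\wedge g')=(f\wedge g)(f'\wedge g')-(f\wedge g')(f'\wedge g).\]
We use that the bracket is injective on $\Lambda^2L_2$, $L_2\otimes L_3$, $\Lambda^2L_3$ and $L_3\otimes L_4$. This holds because $L'$ is free on a graded subspace containing $L_2\oplus L_3$. In particular
\begin{equation}\label{low}
\delta L_2^*=\Lambda^2V^*,\qquad \cP_1=\delta L^*+V^*\wedge L^*\ \text{ in degrees }\le5.
\end{equation}

\begin{lem}\label{five}
In degrees $\le5$ we have $\cP_2=\Lambda^2V^*\cdot\delta L^*$.
\end{lem}

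\begin{proof}
Degree $4$ is clear. In degree $5$, $\cP_2$ is spanned by $\Lambda^2V^*\cdot(V^*\wedge L_2^*)$, and $(V^*\wedge L_2^*)/\delta L_3^*=\Lambda^3V^*$. So the quotient in question is a quotient of $\Lambda^2V^*\otimes\Lambda^3V^*$. The Pl\"ucker relation kills the image of $\Lambda^3V^*\otimes\Lambda^2V^*$. That map is onto, being the $\mathfrak{sl}_2$ operator from weight $1$ to weight $-1$ in $\Lambda^5(V^*\otimes\Q^2)$.
\end{proof}

\begin{prop}\label{three}
$H^1[3,3]=0$ in degrees $n\le12$.
\end{prop}

\begin{proof}
Let $\zeta$ be a functional on $N[3,3]$ of degree at most $11$, and write $\equiv$ for equality under $\zeta$. For $\phi,f,g\in L^*$ and $F=(\phi\wedge f)(\phi\wedge g)$ one computes $\xi_x(\phi(y)F)-\xi_y(\phi(x)F)=4\,\delta\phi\cdot F$. Therefore $\delta\phi\,(\phi\wedge f)(\phi\wedge g)\equiv0$.

Suppose that $K\subset L^*$ is a subspace with $\delta K\cdot\cP_2\equiv0$, and let $\kappa,\kappa',\kappa''\in K$. Put $\phi=\psi+s\kappa$. The coefficient of $s^2$, polarized in $\kappa$, and the Pl\"ucker relation give (a) below. Applying (a) twice gives (b). The coefficient of $s$, with $f=\kappa'$, then gives (c).
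\begin{enumerate}
\item[(a)] $2\,\delta\psi\,(\kappa\wedge f)(\kappa'\wedge g)\equiv\delta\psi\,(\kappa\wedge\kappa')(f\wedge g)$.
\item[(b)] $\delta\psi\,(\kappa\wedge\kappa')(\kappa''\wedge g)\equiv0$.
\item[(c)] $\delta\psi\,(\kappa\wedge\kappa')(\psi\wedge g)\equiv0$.
\end{enumerate}
At first we take $K=V^*$, on which $\delta$ vanishes.

\emph{Step 1: $\delta L^*\cdot\Lambda^2V^*\cdot\cP_1\equiv0$.} For $\psi'\in L_2^*$ put $\Omega(\psi,f,g)=\zeta(\delta\psi'\,\delta\psi\,(f\wedge g))$. By (c) this is an alternating form on $L'^*$, of degree at most $9$. It vanishes when $\psi,f\in L_2^*$, since it is then symmetric in $\psi',\psi$ and alternating in $\psi,f$. This leaves the degrees $(2,3,3)$, $(2,3,4)$ and $(3,3,3)$. If $\deg\psi\le3$, then $\delta\psi\in V^*\wedge L^*$, so $\Omega(\psi,\cdot,\cdot)$ kills $\delta L^*$ by (b). It is thus an element of $\Lambda^2L$ with zero bracket. The injectivity noted above shows that it is zero, first for $\deg\psi=2$ and then for $\deg\psi=3$.

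\emph{Step 2: $\delta L_2^*\cdot\cP_2\equiv0$.} Consider $\delta\psi\,qq'$ with $\psi\in L_2^*$, $q,q'\in\cP_1$ and $\deg q\le\deg q'$. If $\deg q\le3$, use Lemma~\ref{five} and Step 1. Otherwise both degrees are at most $5$, and we use \eqref{low}, (a) and Step 1.

\emph{Step 3: $\delta L^*\cdot\cP_2\equiv0$.} We may now take $K=V^*\oplus L_2^*$. If $\deg\psi\ge3$, the four entries of the cofactor of $\delta\psi$ have total degree at most $8$. So either three of them lie in $K$ and (b) applies, or two lie in $V^*$ and (a) and Step 1 apply.

\emph{Step 4.} Consider $q_1q_2q_3\in\cP_3$ with $\deg q_1\le3$ and $\deg q_2\le4$. For $v\in V^*$, Lemma~\ref{span} and \eqref{hook} put $v(x)q_1$ in the ideal $\delta L^*\cdot\cO$, and the same holds for $v(y)q_1$ by symmetry. By \eqref{low}, $q_1q_2q_3$ lies in this ideal. Projecting to $SL_2$-invariants puts it in $\delta L^*\cdot\cP_2$. Hence $\zeta=0$.
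\end{proof}

\subsection{Invariant one-forms}
We identify quadratic and cubic polynomials with symmetric multilinear forms.

\begin{lem}\label{cubic}
If $P\in R_3$ has degree at least $6$ and vanishes on $L'$, then $P\in V^*R_2$.
\end{lem}

\begin{proof}
First, a multilinear $L$-invariant quadratic form $q$ on $L'$ of degree at least $5$ extends to an element of $R_2$. To see this, single out a letter $e$ and put $\gamma(p,w)=q(p,[w,e])$ for $p\in L'$ and $w\in L$ in the other letters. Invariance under $e$ makes $\gamma$ alternating. Invariance under $L$ gives
\[\gamma(p,[w,w'])=\gamma([p,w],w')-\gamma([p,w'],w).\]
Since $\gamma$ has degree at least $4$, it is therefore a $2$-cocycle on $L$, and so $\gamma=f([\cdot,\cdot])$ with $f\in L^*$. By \eqref{sym} there is $B\in R_2$ with $B(\cdot,e)=f$. Then $B(p,[w,e])=q(p,[w,e])$, and invariance gives $B=q$ on $L'$.

Now take $P$ multilinear and single out a letter $e$. The restriction of $\partial_eP$ to $L'$ is invariant, so it extends to some $B\in R_2$. Then $\partial_eP-B=\sum v_if_i$ with $v_i\in V^*$ and $f_i\in L^*$. Write $f_i=\partial_eB_i$ with $B_i\in R_2$. By \eqref{sym}, $P=e^*B+\sum v_iB_i$.
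\end{proof}

\begin{prop}\label{forms}
For $a\le2$, the space $Z_a$ is spanned by the forms $f\,dP$ with $f\in\cO_{a-j}$ and $P\in R_{j+1}$.
\end{prop}

\begin{proof}
Call sums of such forms \emph{standard}. The case $a=0$ is clear. We use induction on $a$ and then on the degree. Take $\phi\in Z_a$ multilinear and single out a letter $e$. For $x,y\in L$ and $u\in U$ in the other letters, put
\[\alpha(x;u)=\phi(x;ue),\qquad\beta(x,u;y)=(\partial_{ue}\phi)(x;y).\]
Differentiating $\phi(x;[x,y])=0$ in the direction $ue$ gives
\begin{equation}\label{ab}
\alpha(x;yu)=\beta(x,u;[x,y]).
\end{equation}
If $\alpha=0$, each $\beta(\cdot,u;\cdot)$ lies in $Z_{a-1}$, so $\phi$ is standard by induction. We will therefore kill $\alpha$ by subtracting standard forms.

\emph{Step 1: reduction to one term.} By PBW, $\alpha$ is determined by $\alpha(x;\exp y)=\sum\alpha_b$, where $\alpha_b\in\cO_{a,b}$. By \eqref{ab} we have $\alpha(x;xu)=0$. The Baker--Campbell--Hausdorff formula turns this into
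\begin{equation}\label{bch}
\bigl(E+\tfrac12\xi_x+\tfrac1{12}[c,y]\partial_y+\cdots\bigr)\textstyle\sum\alpha_b=0,\qquad c=[x,y].
\end{equation}
So the first nonzero $\alpha_b$ is killed by $E$, and hence $b\le a$.

For the form $f\,dP$ we get $\sum\alpha_b=f(x)g(x')$, where $x'=\exp(-\ad y)x$, and $g=\partial_eP$ is arbitrary by \eqref{sym}. As $x'-x=c+\cdots$, every polynomial in $x$ and $c$ of the right order is the first term of a standard form. By \eqref{ab}, $\alpha_0$ and $\alpha_1$ are such polynomials, so we may assume that they vanish. This finishes the case $a=1$.

For $a=2$ it remains to show that $\Gamma=\alpha_2\in\cP_2$ is a quadratic function of $c$. By Lemma~\ref{five} we may assume that $\deg\Gamma\ge6$.

\emph{Step 2: $\Gamma$ is killed by $\xi_c=[c,x]\partial_x+[c,y]\partial_y$.} We have $[E,\xi_y]=\xi_x$ and $[\xi_x,\xi_y]=\xi_c$. The next two orders of \eqref{bch} give
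\[\alpha_3=-\tfrac12\xi_y\Gamma,\qquad E\alpha_4=\tfrac14\xi_x\xi_y\Gamma-\tfrac1{12}[c,y]\partial_y\Gamma.\]
Project the second equation to $SL_2$-invariants, first averaging with the substitution $(x,y)\mapsto(y,-x)$. The result is $0=(\tfrac18-\tfrac1{24})\xi_c\Gamma$.

\emph{Step 3: a cubic invariant.} Put $T(x,z;p)=\tfrac12\beta(x,z;p)$ for $z\in L$ and $p\in L'$. Then $\Gamma=T(x,y;c)$. As $\alpha_1=0$, equation \eqref{ab} shows that
\begin{equation}\label{T}
T(x,z;[x,y])\ \text{ is symmetric in $y$ and $z$.}
\end{equation}
Taking $z=x$ shows that $\beta(x,x;\cdot)$ lies in $Z_2$, and it has smaller degree than $\phi$. By induction,
\[T(x,x;p)=P(x,x,p)+\textstyle\sum f_i(x)B_i(x,p),\qquad P\in R_3,\ B_i\in R_2,\ f_i\in L^*.\]
Subtracting $\sum f_i(z)B_i(x,p)$ from $T$ changes neither $\Gamma$ nor \eqref{T}. So we may write
\[T(x,z;[w,w'])=P(x,z,[w,w'])+\Xi(w\wedge w',x\wedge z).\]
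Here $\Xi$ is a bilinear form on $\Lambda^2L$ whose first argument matters only through its bracket.

By invariance, $P(x,y,[x,z])$ is alternating in $y,z$. Hence $\Gamma=\Xi(x\wedge y,x\wedge y)$, and \eqref{T} says that the alternating part $Q$ of $\Xi$ satisfies
\[Q(x\wedge y,x\wedge z)=P(x,y,[x,z]).\]
These values determine $Q$, because $\Lambda^2\Lambda^2=S_{(2,1,1)}$ is irreducible. Explicitly,
\begin{equation}\label{Q}
4Q(w\wedge z,w'\wedge z')=\langle w,z'\rangle+\langle z,w'\rangle-\langle w,w'\rangle-\langle z,z'\rangle,
\end{equation}
where $\langle w,z'\rangle=P([w,z'],z,w')$, and so on.

If $P=0$, then $\Xi$ is symmetric, so $\Gamma$ is a quadratic function of $c$ and we are done. If $P\in V^*R_2$, we can absorb $P$ into $\sum f_iB_i$. By Lemma~\ref{cubic}, it therefore suffices to show that $P$ vanishes on $L'$.

\emph{Step 4: $P$ vanishes on $L'$.} The element $\varepsilon=[c,x]\wedge y+x\wedge[c,y]$ has zero bracket. By Step 2 and the invariance of $P$,
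\[0=\xi_c\Gamma=2Q(x\wedge y,\varepsilon)=4P(x,y,[x,[c,y]])=-4P(x,c,[c,y])=2P(c,c,c).\]
Next, $Q$ vanishes when both of its arguments have zero bracket. For such arguments, invariance reduces the right side of \eqref{Q} to $-4\langle w,w'\rangle$. Multilinear identities extend to odd elements $\theta,\eta$ of $L$ tensored with a Grassmann algebra, and $[\theta,[\theta,\theta]]=0$. Hence
\[P([\theta,\eta],[\theta,\theta],[\eta,\eta])=0.\]

The restriction of $P$ to three brackets is a form of symmetry type $S^3\Lambda^2=S_{(3,3)}\oplus S_{(2,2,1,1)}\oplus\Lambda^6$. The identity $P(c,c,c)=0$ kills the first component. On two odd variables the other two components become the two summands of $S^3S^2\Q^2$. The monomial $(\theta\eta)(\theta^2)(\eta^2)$ has a nonzero projection to each, so they vanish too.
\end{proof}

\begin{cor}\label{D}
$H^1[3,1]=D$.
\end{cor}

\begin{proof}
Both sides vanish for $n\le7$, by Lemma~\ref{span}. Let $R_2'$ be the part of $R_2$ of degree at least $3$, with character $R_2-h_2$. By \eqref{euler}, it suffices to show that
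\[\Lambda^2R_2'\oplus(V^*\otimes R_3)\to H^0[3,1],\qquad B\wedge B'\mapsto B\,dB',\quad v\otimes P\mapsto v\,dP,\]
is bijective for $n\ge8$. By \eqref{sym} and \eqref{hook}, its restriction is, up to signs,
\[(L'^*\otimes R_2')\oplus(\cO_2\otimes V^*)\oplus R_3\to Z_2,\qquad \textstyle\sum f_i\,dB_i+\sum g_j\,dv_j+dP.\]
This is onto by Proposition~\ref{forms} and the Leibniz rule.

Suppose that such a sum vanishes in degree at least $7$, with the $f_i$ independent. Applying $d$ shows that $\Psi(p,q,x)=\sum f_i(p)B_i(q,x)$ is symmetric in $p,q\in L'$. With the invariance of the $B_i$, this gives $\Psi([w,p],q,x)=\Psi(p,[w,q],x)$. Applying this twice gives $\Psi(p,[[w,w'],q],x)=0$. So each $B_i$ vanishes on $L'\times[L',L]$, and hence has degree at most $4$.

By symmetry, $\Psi$ can now be nonzero only in degrees $(3,3,1)$. Invariance expresses these values by those in degrees $(3,2,2)$, so $\Psi=0$ and all $B_i$ vanish. Then $dP=-\sum g_j\,dv_j$ forces $P\in S^3V^*$, which has degree $3$. So $P$ and the $g_j$ vanish.
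\end{proof}

\subsection{Partitions with a long row or column}\label{long}
Evaluate a functor on $V=\Q t\oplus V'$. By Pieri's rule, its parts of $V'$-degree at most $k$ determine the multiplicities of the partitions with at most $k$ boxes below the first row. Taking $V$ to be an odd superspace gives the conjugate partitions.

If $t$ is even, every element of $L'$ involves $V'$. So Lemmas~\ref{letter} and \ref{span} give:
\begin{equation}\label{even}
\text{for $a\ge3$ and $b\ge1$, $H^1[a,b]$ contains no $s_\lambda$ with $|\lambda|-\lambda_1\le3$.}
\end{equation}

\begin{lem}\label{odd}
Let $V$ be odd, and consider the parts of $V'$-degree $k\le3$.
\begin{enumerate}
\item $H^1[a,b]$ vanishes for $b\ge3$.
\item For $a\ge3$, the degree $n$ part of $H^1[a,1]$ depends only on $n-2a$, as a $GL(V')$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The Lie algebra on $t$ has basis $t,[t,t]$. Let $\tau$ (odd) and $\sigma$ (even) be the dual coordinates. Let $W$ be the part of $L$ linear in $V'$, a free $\Q[\ad t]$-module.

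(1) It suffices to treat $N[a,b]$ in $V'$-degree at most $2$. Polynomials in $\sigma,\tau$ have only highest weights with $b\le1$. So highest weights with $b\ge3$ occur only in
\[\Lambda(\tau(x),\tau(y))\otimes\mathcal B,\qquad \mathcal B=\Q[\sigma(x),\sigma(y)]\otimes S^2(W^*\otimes\Q^2).\]
This space is stable under $\xi_x$ and $\xi_y$. Filter it by the number of $\tau$'s. On the associated graded, both operators are linear over $\sigma$ and $\tau$. For $f\in W^*$ they satisfy $\xi_xf(y)=-\xi_yf(x)=\overline{Jf}$, where $\bar f=\sigma\wedge f$ and $J$ is the transpose of $\ad[t,t]$. Hence
\[\xi_x(f(y)\bar g)-\xi_y(f(x)\bar g)=2\,\overline{Jf}\,\bar g+\bar f\,\overline{Jg}.\]
The operator $2J\otimes1+1\otimes J$ is onto, as its transpose is injective. So the cokernel on $\mathcal B$ kills all $\sigma(x)^i\bar f\bar g$, and these span the highest weight vectors of $\mathcal B$ with $b\ge2$. Tensoring with the exterior algebra raises $b$ by at most one.

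(2) For $k=0$, the space $\cO[a,1]$ has one basis vector in each of the degrees $2a$ and $2a+1$, and $t$ acts nontrivially. So $H^1[a,1]$ is a line in degree $2a+2$.

Let $k\ge1$. For $r\in\Q$, let $M^r$ be the $L$-module spanned by the $\sigma(x)^{r-i}F$ with $F\in\cO_{i,1}$. Fix $k$ and $n-2r$, and take the part multilinear in $V'$. The complex computing $H^1(L;M^r)$ then has a finite basis independent of $r$, and a differential that is affine in $r$.

The proof of Lemma~\ref{letter} identifies $H^1(L;M^r)$ with $M^r/\xi_xM^{r-1}$ in $V'$-degree $k-1$. Its dimension is independent of $r$, because $\xi_x$ is linear over $\sigma(x)$. On each $S_k$-isotypic component, the rank of the differential is maximal for generic $r$. The sum of these ranks is constant, so each is constant.

In $V'$-degree at most $2$, a monomial has at most three $x$-factors other than $\sigma$. Hence $M^a=\cO_{a,1}$ there for $a\ge3$. Moreover $M^2$ exceeds $\cO_{2,1}$ only by multiples of $\tau(x)\tau(y)$ and $\tau(x)\sigma(y)$, which $\xi_x$ kills. So $H^1(L;\cO_{a,1})\to H^1(L;M^a)$ is bijective for $a\ge3$. The same argument applies to $\cO_{a+1}$, and $\cO_{a,1}=\cO[a,1]\oplus\cO_{a+1}$.
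\end{proof}

\begin{cor}\label{bottom}
For $a\ge3$, the part of $H^1[a,1]$ of degree $2a+2$ is $e_{2a+2}$.
\end{cor}

\begin{proof}
The degree $8$ part of $D$ has dimension $476+2192-2667=1$, and it is not $h_8$ by \eqref{even}. This is the case $a=3$. If the claim holds for $a$, then by Lemma~\ref{span}(2) the space $N[a+1,1]$ in degree $2a+3$ is a quotient of $\Lambda^2V^*\otimes\Lambda^{2a+1}V^*$. So each constituent of $H^1[a+1,1]$ in degree $2a+4$ has at most three boxes outside its first column. Lemma~\ref{odd}(2) now gives the claim for $a+1$.
\end{proof}

\section{From the free Lie algebra to tropical moduli space}\label{moduli}

We use one theorem about $\Delta_{2,n}$: the closure $\Delta^{\mathrm{br}}_{2,n}$ of the locus of curves with a bridge is contractible \cite[Theorem 1.1]{CGP}. Put $r_{a,b}=0$ if $a+b$ is odd. Otherwise put $r_{a,b}=\lfloor(a-b)/6\rfloor$ for $b$ even, and $r_{a,b}=\lfloor(a-b)/6\rfloor+1$ for $b$ odd.

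\begin{prop}\label{reduction}
The representation $\widetilde H_{n+2-i}(\Delta_{2,n};\Q)\otimes\sgn_n$ is the degree $n$ part of $\bigoplus_{a\ge b}H^i[a,b]^{\oplus r_{a,b}}$. In particular it vanishes unless $i=0$ or $1$.
\end{prop}

\begin{proof}
A positive weight, a repeated marking or a cut point can be expanded into a bridge. So the complement of $\Delta^{\mathrm{br}}_{2,n}$ consists of the metric theta graphs with distinct marked points \cite[Lemma 3.1]{Chan}. Rescaling the three edges identifies it with the quotient of (open triangle)${}\times\Conf_n(\Theta)$ by $S_3\times S_2$. Thus
\[\widetilde H^{j+2}(\Delta_{2,n};\Q)=\bigl(\sgn_3\otimes H^j_c(\Conf_n(\Theta);\Q)\bigr)^{S_3\times S_2}.\]

An open cell of $\Conf_n(\Theta)$ is given by a word on each edge and at most one marking at each vertex. Orient it by $dx_1\cdots dx_n$, contracted along the markings at the vertices. The coboundary moves a marking from a vertex onto the start, or with the opposite sign onto the end, of one of the three words. So the cochain complex, twisted by $\sgn_n$, is the multilinear part of
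\[V\otimes U^{\otimes3}\otimes V\to(V\otimes U^{\otimes3})\oplus(U^{\otimes3}\otimes V)\to U^{\otimes3},\]
with the last term in degree $n$. This is the standard complex for $H_*(L\oplus L;U^{\otimes3})$, where the two copies of $L$ act by left and right diagonal multiplication. The group $S_3$ permutes the factors, and $S_2$ acts by the antipode while exchanging the copies of $L$.

Let $\Pi\subset\Q^3$ be the plane of vectors with sum zero. Symmetrization embeds $S(L\otimes\Pi)$ in $U(L\otimes\Q^3)=U^{\otimes3}$, and the image is stable under the diagonal subalgebra $L\subset L\oplus L$. By PBW, $U^{\otimes3}$ is induced from this submodule. Shapiro's lemma therefore gives
\[H_*(L\oplus L;U^{\otimes3})=H_*(L;S(L\otimes\Pi))=\bigoplus H_*(L;S_{(a,b)}L)\otimes S_{(a,b)}\Pi.\]
This is equivariant, with $S_2$ acting on $\Pi$ by $-1$. Finally $S_{(a,b)}\Pi=\sgn_3^{\otimes b}\otimes S^{a-b}\Pi$. The invariants of $S_3$ in $S(\Pi)$ are free on generators of degrees $2$ and $3$, and the anti-invariants are their multiples by a cubic. Counting gives $r_{a,b}$, and dualizing finishes the proof.
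\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
By Corollaries~\ref{easy} and \ref{D}, the terms of Proposition~\ref{reduction} with $i=1$ and with $b=0$ or $(a,b)=(1,1),(3,1)$ add up to $\Phi$.

For $n\le12$, Lemma~\ref{span} leaves only two further terms. These are $(3,3)$, which vanishes by Proposition~\ref{three}, and $(5,1)$ at $n=12$, which is $e_{12}$ by Corollary~\ref{bottom}. This proves (1).

For $n\le18$, the further terms are $(5,1)$ once, $(7,1)$ twice, and terms with $b\ge3$. Now (2) follows from \eqref{even} and Lemma~\ref{odd}.
\end{proof}

\subsection{Tabulation of data}
The first assertion of Theorem~\ref{main} is part of Proposition~\ref{reduction}. What remains is to expand the symmetric functions of Theorem~\ref{formula}. We did this by hand for every entry of both tables, and we record the intermediate values.

For $n\le7$ only $A$ and, at $n=7$, the term $h_7$ of $R_7$ occur. In degrees $\ge8$ the definitions combine to
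\[A+D=(1-p_1)\bigl\{(h_2-2p_1)\ell-p_1\ell^2+p_2[\ell]-s_{31}[\ell]\bigr\}+e_2\,p_2[\ell].\]
At a permutation with $c_d$ cycles of length $d$, the character of $\sum_mu^mR_{m+1}$ is
\[\frac1{u-1}\prod_{0\le i<c_1}(u-1+i)\ \prod_{d\ge2}\ \prod_{0\le i<c_d}\Bigl(di+\sum_{j\mid d}\mu(d/j)u^j\Bigr).\]
These give Table~\ref{t3}. For example, at $n=11$ the terms $A$, $D$ and $R_7+R_9+R_{11}$ have dimensions $663696$, $122892$ and $64144$, with sum $850732$. The Murnaghan--Nakayama rule applied to Table~\ref{t1} gives the same values on all classes.

\begin{table}[ht]\small
\begin{tabular}{|r|p{.86\textwidth}|}\hline
$8$--$11$&\m{\emptyset}{1066,8666,81012,850732}\m{2}{16,84,596,5060}\m{3}{1,8,36,124}\m{4}{-2,-6,-24,-120}\m{2^2}{-2,6,44,260}\m{5}{1,1,7,32}\m{32}{1,0,-4,-28}\m{6}{0,-1,-3,-5}\m{42}{0,0,0,0}\m{3^2}{-2,-1,-3,7}\m{2^3}{12,8,12,-20}\m{7}{2,0,1,1}\m{52}{1,-1,1,0}\m{43}{1,0,0,0}\m{32^2}{1,0,-4,-4}\m{8}{0,-2,0,0}\m{62}{2,1,-1,1}\m{53}{1,-2,1,-1}\m{4^2}{-2,2,-4,4}\m{42^2}{2,-2,0,0}\m{3^22}{4,-3,-1,5}\m{2^4}{2,82,-124,-68}\\\hline
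$9$--$11$&\m{9}{2,0,1}\m{72}{0,1,-1}\m{63}{-1,0,1}\m{54}{-1,1,0}\m{52^2}{1,-1,0}\m{432}{0,0,0}\m{3^3}{-1,30,-11}\m{32^3}{8,-12,4}\\\hline
$10,11$&\m{(10)}{0,-1}\m{82}{0,0}\m{73}{1,-2}\m{64}{1,-1}\m{62^2}{1,-1}\m{5^2}{2,7}\m{532}{1,-3}\m{4^22}{-4,-4}\m{43^2}{-3,3}\m{42^3}{-8,8}\m{3^22^2}{-7,11}\m{2^5}{100,-1036}\\\hline
$11$&\m{(11)}{3}\m{92}{-1}\m{83}{0}\m{74}{-1}\m{72^2}{1}\m{65}{0}\m{632}{1}\m{542}{0}\m{53^2}{2}\m{52^3}{0}\m{4^23}{4}\m{432^2}{0}\m{3^32}{29}\m{32^4}{-68}\\\hline
\end{tabular}\medskip
\caption{The character of $\omega\Phi_n$ for the indicated $n$. Cycle types are written without fixed points.}\label{t3}
\end{table}

For Table~\ref{t2}, let $I_k$ and $I_k'$ be the spaces of $S_{n-k}$-invariants in $\widetilde H_{n+1}(\Delta_{2,n};\Q)$ and in its sign twist, as representations of $S_k$. Their characters are the coefficients of $t^{n-k}$ after the substitution $p_i\mapsto t^i+p_i$. Lazard elimination gives
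\[\ell[t+X]=t+\ell[X/(1-t)],\qquad \ell[-t-X]=t^2-t+\ell[-X/(1+t)].\]
So for $k\le4$ only the first four terms of $\ell$ enter, and the traces are Taylor coefficients of rational functions of $t$. On the classes $(1^2,2)$ and $(1^3,21,3)$ they are as follows.
\[\begin{array}{r|cccc|cccc}
n&I_0&I_1&I_2&I_3&I_0'&I_1'&I_2'&I_3'\\\hline
12&1&2&5,3&33,5,0&0&0&3,-3&30,-4,0\\
13&1&1&5,5&43,5,1&2&2&5,5&39,5,3\\
14&0&0&5,-3&54,-6,0&0&0&5,-5&50,-6,-1\\
15&0&0&6,-6&&2&2&7,7&\\
16&2&3&9,5&&0&0&7,-7&\\
17&1&1&9,9&&2&2&9,9&
\end{array}\]
For $n=12$, on the classes $(1^4,21^2,2^2,31,4)$, we get $I_4=(279,5,15,0,1)$ and $I_4'=(243,-5,-21,0,-1)$. By Pieri's rule, the multiplicity of $\chi_\nu$ in $I_k$ is the sum of the multiplicities of $\chi_{(n-|\mu|,\mu)}$ over all horizontal strips $\nu/\mu$, and likewise for $I_k'$. Solving this triangular system gives Table~\ref{t2}, and completes the proof of Theorem~\ref{main}.\qed

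\begin{rmk}
Theorem~\ref{formula} determines the whole character for $n=12$. In particular $\dim\widetilde H_{13}(\Delta_{2,12};\Q)=9864737$. A complete formula for $n=13$ would require $H^1[3,3]$ and $H^1[5,1]$ in one more degree.
\end{rmk}

\end{document}
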